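\documentclass[a4paper,10pt,oneside]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\cl}{\mathcal{C}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\gm}{\Gamma}
\newcommand{\ab}{\overline{\alpha}}
\newcommand{\so}{\mathbf{s}}
\newcommand{\ra}{\mathbf{r}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\supp}{supp}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf\emph{#1:}} }{\qed\par\medskip}

\title{\bf Crossed products by Hecke pairs:\\ short proofs for the $C^*$-completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

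\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two central results of Palma on $C^*$-crossed products by Hecke pairs. The first is the existence of reduced crossed products and their characterization by a faithful conditional expectation. The second is the Stone-von Neumann theorem for Hecke pairs. We regard sections of an orbit bundle as invariant sections of the original bundle, and elements of the crossed product as matrices indexed by cosets. No representation theory of the $^*$-algebraic crossed product is needed, and one of the standing hypotheses of the theory can be dropped.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The aim of this article is to simplify the $C^*$-algebraic theory of crossed products by Hecke pairs, which Palma developed in \cite{palma2} on the foundations laid in \cite{palma1} (see also the memoir \cite{memoir}).

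A group $G$ and a subgroup $\gm$ form a \emph{Hecke pair} when all the orbits of $\gm$ in $G/\gm$ are finite. The \emph{Hecke algebra} $\h(G,\gm)$ then serves as a substitute for the group algebra of $G/\gm$, and one can ask for a corresponding substitute for crossed products. Following Connes, Marcolli and Tzanev, such a construction was given for commutative coefficients by Laca, Larsen and Neshveyev \cite{phase}. Palma's coefficients come from a Fell bundle $\A$ over a discrete groupoid, with a suitable action $\alpha$ of $G$. He defines a $^*$-algebra $C_c(\A/\gm)\times^{alg}_\alpha G/\gm$ and proves two main results about its completions.

The first is that the reduced crossed products $C^*_r(\A/\gm)\times_{\alpha,r}G/\gm$ and $C^*(\A/\gm)\times_{\alpha,r}G/\gm$ can be defined through regular representations, and that each is determined by a faithful conditional expectation onto its coefficient algebra \cite[Sections 2 and 3]{palma2}. The second is the Stone-von Neumann theorem \cite[Theorem 5.3]{palma2}: for every Hecke pair, the full crossed product for the translation action exists and
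\begin{align*}
C_0(G/\gm)\times_\alpha G/\gm\;\cong\;C_0(G/\gm)\times_{\alpha,r}G/\gm\;\cong\;\mathcal{K}(\ell^2(G/\gm))\,.
\end{align*}
It contains the classification of covariant pairs due to an Huef, Kaliszewski and Raeburn \cite{cov}. We prove both results in full, taking from \cite{palma1} and \cite{palma2} only the setting and the definitions.

In Section \ref{limits} we show that the norms of the algebras $C_c(\A/H)$ are compatible as the subgroup $H$ varies. For the reduced norms, \cite{palma2} does this by constructing an isomorphism with a tensor product of right-Hilbert bimodules. We instead write down a formula for the norm in which $H$ does not appear. For the maximal norms we keep Palma's auxiliary representation $\pi^K$, and replace his norm computation by an intertwining isometry.

In Section \ref{reduced} we treat reduced crossed products. A regular representation is obtained by applying a representation of the coefficients to each entry of a matrix, and the conditional expectation reads off the diagonal. The uniqueness theorem is proved in \cite{palma2} by realizing the crossed product faithfully on a Hilbert module, as in Exel's theorem on graded algebras \cite[Theorem 3.3]{exel}. Here it follows by closing the graph of the identity map.

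In Section \ref{svn} we prove the Stone-von Neumann theorem. The original proof uses the spanning theorem and the product formulas of \cite{palma1}, a covariance computation from \cite{cov}, and a faithfulness criterion \cite[Theorem 3.24]{palma2} which rests on most of the reduced theory. We replace all of these by the single formula (\ref{key}), which identifies the $^*$-algebraic crossed product with the finitely supported matrices over $G/\gm$. A reader interested only in this theorem needs just Lemma \ref{matrix} and Section \ref{regular}, where the reduced norm is defined.

Several of the ideas have appeared before. Brothier \cite[Section 4]{brothier} describes the crossed product of a tracial von Neumann algebra by a Hecke pair in terms of equivariant matrices. Lemma \ref{matrix} is the algebraic form of that description, with the modular function included, and the same matrices occur in the formulas for regular representations in \cite{phase} and \cite{palma2}. The link between orbit bundles and fixed point algebras is familiar for free and proper actions (see \cite{kmqw}). Matrix units were brought into the subject in \cite{cov}, and our proof of Corollary \ref{amplification} is the argument given there, applied to possibly unbounded operators. The Schur test and the graph argument are standard devices. Our contribution is to show that these elementary tools suffice for Palma's theorems.

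\section{Preliminaries}

This section fixes the notation, which is mostly that of \cite{palma2}, and proves the two lemmas on which the article depends.

\subsection{Hecke algebras}

Let $(G,\gm)$ be a Hecke pair and put $\gm^g:=\gm\cap g\gm g^{-1}$. The \emph{modular function} $\Delta(g):=[\gm:\gm^g]/[\gm:\gm^{g^{-1}}]$ is a homomorphism $G\to\mathbb{Q}^+$ which is trivial on $\gm$ (see \cite{schl}). We write $\cl$ for the family of finite intersections of conjugates of $\gm$. Every inclusion between members of $\cl$ has finite index.

The letters $p,q,t$ denote points of $G/\gm$. If $p=g\gm$ and $q=h\gm$, then $p^{-1}q$ is the double coset $\gm g^{-1}h\gm$. The standard matrix units on any space $\ell^2(I)$ are written $e_{i,j}$.

The Hecke algebra $\h(G,\gm)$ consists of the finitely supported functions on $\gm\backslash G/\gm$, with the operations (\ref{operations}) below for scalar coefficients. A double coset stands for its characteristic function, so that $(\gm g\gm)^*=\Delta(g)\,\gm g^{-1}\gm$. The \emph{right regular representation} $\rho$ on $\ell^2(G/\gm)$ is given by the matrices
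\begin{align}\label{rho}
\rho(\phi)(p,q):=\Delta(p^{-1}q)^{\frac12}\,\phi(p^{-1}q)\,,\qquad \phi\in\h(G,\gm)\,.
\end{align}

\subsection{Cross sectional algebras of orbit bundles}

Let $\A$ be a Fell bundle \cite{kum} over a discrete groupoid $X$ with unit space $X^0$, source map $\so$ and range map $\ra$. The finitely supported sections form a $^*$-algebra $C_c(\A)$ under
\begin{align*}
(d_1d_2)(z):=\sum_{xy=z}d_1(x)d_2(y)\,,\qquad d^*(x):=d(x^{-1})^*\,.
\end{align*}
It is spanned by the sections $a_x$ which take the value $a\in\A_x$ at $x$ and vanish elsewhere. Its enveloping $C^*$-algebra is $C^*(\A)$. The reduced algebra $C^*_r(\A)$ is its completion in the norm $\sup_{u\in X^0}\|\lambda_u(d)\|$, where $\lambda_u(d)$ is left convolution by $d$ on the Hilbert $\A_u$-module
\begin{align*}
L^2(\A)_u:=\bigoplus_{\so(y)=u}\A_y\,.
\end{align*}

A \emph{bisection} is a subset of $X$ on which $\so$ and $\ra$ are injective. Products and inverses of bisections are bisections. Hence the sections supported on finite unions of bisections form a $^*$-algebra $S(\A)$ under the same formulas, all the sums being finite. It acts faithfully by multipliers on its ideal $C_c(\A)$.

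An \emph{action} of $G$ on $\A$ consists of a right action on $X$ by groupoid automorphisms and a left action $\alpha$ by Fell bundle automorphisms, with $\alpha_g(\A_x)=\A_{xg^{-1}}$. It induces the action $\ab_g(d)(x):=\alpha_g(d(xg))$ on $S(\A)$. Given a subgroup $H$, the action is \emph{$H$-good} if any $h\in H$ which fixes $\so(x)$ also fixes $x$ and every element of $\A_x$. This property is inherited by subgroups and conjugates of $H$.

When the action is $H$-good, the $H$-orbits form the \emph{orbit bundle} $\A/H$ over the groupoid $X/H$. Its fiber over $xH$ is identified with $\A_x$ by $a\mapsto[a]$. The algebra $C_c(\A/H)$ is spanned by the elements $[a]_{xH}=[\alpha_{h^{-1}}(a)]_{xhH}$, where $h\in H$. Its operations are determined by $[a]_{xH}^*=[a^*]_{x^{-1}H}$ and
\begin{align}\label{orbit product}
[a]_{xH}[b]_{yH}=\begin{cases}[ab]_{xyH}&\text{if }\so(x)=\ra(y)\,,\\ 0&\text{if }\so(x)H\neq\ra(y)H\,.\end{cases}
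\end{align}
A change of the representative $x$ always brings us to one of these two cases.

\begin{lemma}\label{sections}
Let the action be $H$-good. Then every orbit $xH$ is a bisection. Moreover, $C_c(\A/H)$ is $^*$-isomorphic to the algebra of $H$-invariant sections of $\A$ supported on finitely many orbits. The isomorphism sends $[a]_{xH}$ to the section $xh\mapsto\alpha_{h^{-1}}(a)$, extended by zero outside $xH$.
\end{lemma}

\begin{pf}
If $\so(xh)=\so(xk)$ with $h,k\in H$, then $hk^{-1}$ fixes $\so(x)$. Hence $xh=xk$, and $\alpha_{h^{-1}}=\alpha_{k^{-1}}$ on $\A_x$. Applying this to $x^{-1}$ as well, we see that $xH$ is a bisection and that the stated map is well defined. It is a linear bijection which preserves the involution.

If $\so(x)H\neq\ra(y)H$, then $xH\times yH$ contains no composable pair. If $\so(x)=\ra(y)$, then its composable pairs are exactly the pairs $(xh,yh)$, and each is determined by its product $(xy)h$, because the orbits are bisections. In both cases convolution gives (\ref{orbit product}).
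\end{pf}

From now on we regard $C_c(\A/H)$ as a subalgebra of $S(\A)$. Its action on $C_c(\A)$ by convolution is the embedding into $M(C_c(\A))$ used in \cite{palma1,palma2}.

If $K\subseteq H$ has finite index, then each $H$-orbit splits into finitely many $K$-orbits, so that
\begin{align}\label{inclusion}
C_c(\A/H)\subseteq C_c(\A/K)\,.
\end{align}
This inclusion is the canonical embedding of \cite{palma2}. It is \emph{nondegenerate}: in any $^*$-representation of the larger algebra, a vector annihilated by the smaller algebra is annihilated by both. Indeed, $[a]_{xK}^*[a]_{xK}=[a]_{xK}^*[a]_{xH}$, since $xH$ is a bisection.

\subsection{$^*$-Algebraic crossed products as matrix algebras}

Let $\ab$ be an action of $G$ on a $^*$-algebra $D$. We denote by $\h(G,\gm;D)$ the space of finitely supported functions $f:G/\gm\to D$ with $f(\gamma g\gm)=\ab_\gamma(f(g\gm))$ for $\gamma\in\gm$. Its operations are
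\begin{align}\label{operations}
\begin{split}
(f_1*f_2)(g\gm)&:=\sum_{h\gm\in G/\gm}f_1(h\gm)\,\ab_h(f_2(h^{-1}g\gm))\,,\\
f^*(g\gm)&:=\Delta(g)^{-1}\,\ab_g(f(g^{-1}\gm))^*\,.
\end{split}
\end{align}
A matrix $k:G/\gm\times G/\gm\to D$ is \emph{equivariant} if $k(gp,gq)=\ab_g(k(p,q))$ for all $g\in G$.

\begin{lemma}\label{matrix}
The formula
\begin{align*}
\widehat f(g\gm,h\gm):=\Delta(g^{-1}h)^{\frac12}\,\ab_g(f(g^{-1}h\gm))
\end{align*}
defines a $^*$-isomorphism of $\h(G,\gm;D)$ onto the $^*$-algebra of equivariant matrices with finitely supported rows and columns. Each row and each column of $\widehat f$ has at most $N(f):=\max(|\supp f|,|\supp f^*|)$ nonzero entries.
\end{lemma}

\begin{pf}
As $G$ is transitive on $G/\gm$, an equivariant matrix is determined by its row at $\gm$, which can be any $\gm$-equivariant function. The matrix $\widehat f$ is the one for which this row is $\Delta^{\frac12}f$. Its column at $\gm$ is supported on finitely many double cosets, and hence on finitely many cosets. The other rows and columns are translates of these. Thus $f\mapsto\widehat f$ is a linear bijection.

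It is enough to compare the operations on the row at $\gm$, and there
\begin{align*}
\sum_{h\gm}\widehat{f_1}(\gm,h\gm)\,\widehat{f_2}(h\gm,g\gm)&=\Delta(g)^{\frac12}(f_1*f_2)(g\gm)\,,\\
\widehat f(g\gm,\gm)^*&=\Delta(g)^{\frac12}f^*(g\gm)\,.
\end{align*}
Finally, each row has $|\supp f|$ nonzero entries and each column has $|\supp f^*|$.
\end{pf}

We assume from now on that the action on $\A$ is $\gm$-good. The further standing hypothesis of \cite{palma2}, the $\gm$-intersection property, will not be used. By (\ref{inclusion}), the union
\begin{align*}
\D(\A):=\bigcup_{H\in\cl}C_c(\A/H)
\end{align*}
is directed, so it is a $G$-invariant $^*$-subalgebra of $S(\A)$. For $H\in\cl$, each of its elements is supported on finitely many $H$-orbits. Its $H$-fixed part is therefore $C_c(\A/H)$.

It follows that every $f\in\h(G,\gm;\D(\A))$ satisfies $f(g\gm)\in C_c(\A/\gm^g)$, which is the condition in Palma's definition of the \emph{$^*$-algebraic crossed product}. Thus
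\begin{align*}
\B:=\h(G,\gm;\D(\A))=C_c(\A/\gm)\times^{alg}_\alpha G/\gm\,.
\end{align*}
The functions supported at $\gm$ form a copy of $C_c(\A/\gm)$. Adjoining a unit to the coefficients gives $\B^+:=\h(G,\gm;\D(\A)^+)$, which contains $\B$ as an ideal and $\h(G,\gm)$ as a subalgebra. In this way the Hecke algebra acts on $\B$ by multipliers.

\section{Norms on the direct limit}\label{limits}

A $C^*$-norm $\|\cdot\|_\tau$ on $\D(\A)$ is \emph{$\ab$-permissible} if $\ab$ extends to the completion $\D_\tau(\A)$. The closure of $C_c(\A/H)$ in $\D_\tau(\A)$ is denoted by $C^*_\tau(\A/H)$. This section provides the two basic examples.

\begin{thm}\label{norms}
Let the action be $H$-good and let $K\subseteq H$ have finite index. Then the inclusion $C_c(\A/H)\subseteq C_c(\A/K)$ is isometric for the reduced norms and for the maximal norms.

Consequently, $\D(\A)$ has $\ab$-permissible norms $\|\cdot\|_r$ and $\|\cdot\|_{\max}$ which restrict, for every $H\in\cl$, to the norms of $C^*_r(\A/H)$ and $C^*(\A/H)$ respectively.
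\end{thm}

The second assertion follows from the first. Compatible norms define a norm on the union, and $\ab_g$ is isometric because it is induced by the isomorphisms of Fell bundles $\A/H\to\A/gHg^{-1}$, $[a]\mapsto[\alpha_g(a)]$. We prove the first assertion for each norm in turn.

\subsection{Reduced completions}

\begin{pf}[Proof of Theorem \ref{norms}, reduced case]
Fix $u\in X^0$. An arrow of $X/H$ with source $uH$ has exactly one representative $y$ with source $u$. Hence $b_y\mapsto[b]_{yH}$ identifies the Hilbert module $L^2(\A)_u$ with $L^2(\A/H)_{uH}$.

Convolution by the section $[a]_{xH}$ sends $b_y$ to $(ab)_{xy}$ if $\so(x)=\ra(y)$, and to $0$ if $\so(x)H\ne\ra(y)H$. By (\ref{orbit product}), the identification intertwines the two actions of $C_c(\A/H)$. Therefore
\begin{align*}
\|d\|_{C^*_r(\A/H)}=\sup_{u\in X^0}\|\lambda_u(d)\|\,,
\end{align*}
where $\lambda_u(d)$ is convolution by $d\in S(\A)$ on $L^2(\A)_u$. The right hand side does not involve $H$.
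\end{pf}

\subsection{Maximal completions}

\begin{pf}[Proof of Theorem \ref{norms}, maximal case]
Representations of $C_c(\A/K)$ restrict to $C_c(\A/H)$. It therefore suffices to show that every nondegenerate $^*$-representation $\pi$ of $C_c(\A/H)$, on a space $\Hs$, is contained in such a restriction.

We have $\Hs=\bigoplus_{uH}\Hs_{uH}$, where $\Hs_{uH}$ is the essential subspace of the fiber over the unit $uH$. The operator $\pi([a]_{xH})$ maps $\Hs_{\so(x)H}$ into $\Hs_{\ra(x)H}$ and vanishes on the other summands. By (\ref{orbit product}),
\begin{align*}
\pi^K([a]_{xK}):=\pi([a]_{xH})\otimes e_{\ra(x)K,\,\so(x)K}
\end{align*}
defines a $^*$-representation of $C_c(\A/K)$ on $\Hs\otimes\ell^2(X^0/K)$. Splitting $xH$ into $K$-orbits gives
\begin{align*}
\pi^K([a]_{xH})=\pi([a]_{xH})\otimes W_x\,,\qquad W_x:=\sum_{yK\subseteq xH}e_{\ra(y)K,\,\so(y)K}\,.
\end{align*}
Let $\eta_{uH}\in\ell^2(X^0/K)$ be the characteristic function of the finite set $uH/K$, scaled to have norm one. The maps $\so$ and $\ra$ are $K$-equivariant bijections of $xH$ onto $\so(x)H$ and $\ra(x)H$, so $W_x\eta_{\so(x)H}=\eta_{\ra(x)H}$. Hence the isometry given by $V\xi:=\xi\otimes\eta_{uH}$ for $\xi\in\Hs_{uH}$ satisfies $\pi^K(d)V=V\pi(d)$ for all $d\in C_c(\A/H)$.
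\end{pf}

\section{Reduced $C^*$-crossed products}\label{reduced}

In this section $\|\cdot\|_\tau$ is an arbitrary $\ab$-permissible norm. We use the same symbol for the norm of the unitization of $\D_\tau(\A)$.

\subsection{Regular representations}\label{regular}

Let $\pi$ be a nondegenerate $^*$-representation of $\D_\tau(\A)$ on $\Hs$, extended to the unitization by $\pi(1)=1$. It gives a representation $\pi_\alpha$ of $C^*_\tau(\A/\gm)$ by diagonal operators on $\Hs\otimes\ell^2(G/\gm)$, namely
\begin{align*}
\pi_\alpha(d)(\xi\otimes\delta_{g\gm}):=\pi(\ab_g(d))\xi\otimes\delta_{g\gm}\,.
\end{align*}
For $f\in\B^+$ put $C(f):=\max_g\Delta(g)^{\frac12}\|f(g\gm)\|_\tau$. This is the largest norm of an entry of $\widehat f$.

\begin{prop}\label{regrep}
The matrices $\pi_\reg(f):=\big(\pi(\widehat f(p,q))\big)_{p,q}$ define a $^*$-representation of $\B^+$ on $\Hs\otimes\ell^2(G/\gm)$, with $\|\pi_\reg(f)\|\leq N(f)C(f)$. It restricts to $1\otimes\rho$ on $\h(G,\gm)$ and to $\pi_\alpha$ on $C_c(\A/\gm)$, and $\pi_\alpha$ is nondegenerate.
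\end{prop}

\begin{pf}
The Cauchy-Schwarz inequality in each row gives
\begin{align*}
\sum_p\Big\|\sum_q\pi(\widehat f(p,q))\xi_q\Big\|^2&\leq N(f)C(f)^2\sum_{(p,q)\in\supp\widehat f}\|\xi_q\|^2\\
&\leq N(f)^2C(f)^2\sum_q\|\xi_q\|^2\,.
\end{align*}
So $\pi_\reg$ is a $^*$-representation by Lemma \ref{matrix}, and the two restrictions can be read from the formula for $\widehat f$. The summand of $\pi_\alpha$ at $g\gm$ maps $C_c(\A/\gm)$ onto $\pi(C_c(\A/g\gm g^{-1}))$. Since the inclusions (\ref{inclusion}) are nondegenerate, a vector annihilated by this algebra is annihilated by $\pi(\D(\A))$, and so is zero.
\end{pf}

\begin{rem}
On $\B$, the representation $\pi_\reg$ is Palma's \emph{regular representation} $\pi_\alpha\times(1\otimes\rho)$. Indeed, he defines an integrated form on the products $[a]_{x\gm}*\gm g\gm*1_{\so(x)g\gm}$ by representing each factor separately. The last factor is a multiplier of $C_c(\A/\gm)$, and is represented by the extension $\widetilde{\pi_\alpha}$. Our $\pi_\reg$ obeys this rule, because $\pi_\reg(f*1_{u\gm})$ and $\pi_\reg(f)\widetilde{\pi_\alpha}(1_{u\gm})$ agree on the vectors $\pi_\alpha(d)\xi$, which span a dense subspace.
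\end{rem}

\begin{df}
The \emph{reduced crossed product} $\B_r=C^*_\tau(\A/\gm)\times_{\alpha,r}G/\gm$ is the completion of $\B$ under $\|f\|_{\tau,r}:=\sup_\pi\|\pi_\reg(f)\|$, where $\pi$ ranges over the nondegenerate $^*$-representations of $\D_\tau(\A)$.
\end{df}

\subsection{The conditional expectation and uniqueness}

The following theorem gathers \cite[Propositions 3.11--3.13 and Theorems 3.14, 3.16, 3.18]{palma2}. By Theorem \ref{norms}, it applies to both $C^*_r(\A/\gm)$ and $C^*(\A/\gm)$.

\begin{thm}\label{main reduced}
For every $\ab$-permissible norm $\|\cdot\|_\tau$ the following hold.
\begin{itemize}
\item[i)] $\|\cdot\|_{\tau,r}$ is a $C^*$-norm on $\B$ which agrees with $\|\cdot\|_\tau$ on $C_c(\A/\gm)$.
\item[ii)] The maps $f\mapsto f(g\gm)$ extend to bounded maps $E_{g\gm}:\B_r\to C^*_\tau(\A/\gm^g)$, and these separate the points of $\B_r$. The map $E:=E_\gm$ is a faithful conditional expectation onto $C^*_\tau(\A/\gm)$.
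\item[iii)] If $\pi_\alpha$ is faithful on $C^*_\tau(\A/\gm)$, then $\pi_\reg$ is faithful on $\B_r$. This is the case whenever $\pi$ is faithful.
\item[iv)] Let $\B_\omega$ be the completion of $\B$ in a $C^*$-norm $\|\cdot\|_\omega$ which agrees with $\|\cdot\|_\tau$ on $C_c(\A/\gm)$. Suppose that $f\mapsto f(\gm)$ extends to a bounded map $F:\B_\omega\to C^*_\tau(\A/\gm)$. Then the identity of $\B$ extends to a surjective $^*$-homomorphism $\Lambda:\B_\omega\to\B_r$. The map $F$ is a conditional expectation, and it is faithful exactly when $\Lambda$ is an isomorphism.
\end{itemize}
\end{thm}

\begin{pf}
The norm of an operator matrix dominates the norm of each entry. Taking $\pi$ faithful, and using Proposition \ref{regrep} for the upper bound, we get
\begin{align*}
C(f)\leq\|f\|_{\tau,r}\leq N(f)C(f)\,,\qquad f\in\B\,.
\end{align*}
This proves $i)$, since $N(f)\leq1$ and $C(f)=\|f\|_\tau$ on $C_c(\A/\gm)$. It also shows that each $E_{g\gm}$ is bounded and that $E$ is contractive.

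By continuity, for every $b\in\B_r$ the entry of $\pi_\reg(b)$ at $(g\gm,h\gm)$ is
\begin{align*}
\Delta(g^{-1}h)^{\frac12}\,\pi\big(\ab_g(E_{g^{-1}h\gm}(b))\big)\,.
\end{align*}
Hence the maps $E_{g\gm}$ separate points, and the diagonal of $\pi_\reg(b)$ is $\pi_\alpha(E(b))$. If $\pi$ is faithful then so is $\pi_\alpha$, whose summand at $\gm$ is a restriction of $\pi$. A positive operator has a positive diagonal, so $E$ is positive. By (\ref{operations}) it is a bimodule projection onto $C^*_\tau(\A/\gm)$, and thus a conditional expectation.

An operator $T$ is zero exactly when the diagonal of $T^*T$ is zero. Therefore
\begin{align*}
\pi_\reg(b)=0\quad\Longleftrightarrow\quad\pi_\alpha(E(b^*b))=0\,.
\end{align*}
The implication from right to left, applied to all $\pi$, shows that $E$ is faithful, which completes $ii)$. The other implication then gives $iii)$.

For $iv)$, let $Z$ be the closure of $\{(f,f):f\in\B\}$ in $\B_\omega\oplus\B_r$. It is a $C^*$-algebra, and $F(a)=E(b)$ for all $(a,b)\in Z$ by continuity. If $(0,b)\in Z$, then $(0,b^*b)\in Z$, so $E(b^*b)=0$ and $b=0$. Thus the projection $Z\to\B_\omega$ is injective, hence isometric. This says that $\|f\|_{\tau,r}\leq\|f\|_\omega$ on $\B$, so $\Lambda$ exists. It has dense range and is therefore surjective.

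Finally, $F=E\circ\Lambda$, and $\Lambda$ is the identity on $C^*_\tau(\A/\gm)$. Hence $F$ is a conditional expectation, and $F(a^*a)=0$ if and only if $\Lambda(a)=0$.
\end{pf}

\begin{cor}
If $\A$ is nonzero, the action of $\h(G,\gm)$ on $\B$ extends to an embedding of $C^*_r(G,\gm):=\overline{\rho(\h(G,\gm))}$ into $M(\B_r)$.
\end{cor}

\begin{pf}
Take $\pi$ faithful. Then $\pi_\reg$ is faithful and nondegenerate on $\B_r$, so it identifies $M(\B_r)$ with the idealizer of $\pi_\reg(\B_r)$. The idealizer is closed, and it contains $(1\otimes\rho)(\h(G,\gm))$ because $\B$ is an ideal of $\B^+$.
\end{pf}

\subsection{Comparison with the Laca-Larsen-Neshveyev algebra}

Let $X$ be a set with a right $G$-action and let all the fibers of $\A$ be $\mathbb{C}$. Then $\D(\A)\subseteq\ell^\infty(X)$, and both norms of Theorem \ref{norms} are the supremum norm.

Written for right actions, the $^*$-algebra $C_c(X\times_\gm G/\gm)$ of \cite{phase} consists of the functions $\varphi$ on $X\times G$ which are invariant under the action $(x,g)\mapsto(x\gamma_1,\gamma_1^{-1}g\gamma_2)$ of $\gm\times\gm$ and supported on finitely many orbits. Each $x\in X$ gives a $^*$-representation $\pi_x$ on $\ell^2(G/\gm)$, with $\pi_x(\varphi)(g\gm,h\gm)=\varphi(xg,g^{-1}h)$. The completion in the norm $\sup_x\|\pi_x(\varphi)\|$ is $C^*_r(X\times_\gm G/\gm)$.

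\begin{cor}
The map $\Phi(f)(x,g):=\Delta(g)^{\frac12}f(g\gm)(x)$ is a $^*$-isomorphism of $\B$ onto $C_c(X\times_\gm G/\gm)$. It extends to an isomorphism of $C_0(X/\gm)\times_{\alpha,r}G/\gm$ onto $C^*_r(X\times_\gm G/\gm)$.
\end{cor}

\begin{pf}
Invariance of $\Phi(f)$ is the same condition as $\gm$-equivariance of $f$. The orbits in $X\times\gm g\gm$ correspond to the points of $X/\gm^g$ through $x\mapsto(x,g)$, so the support conditions also match. Hence $\Phi$ is a linear bijection.

Comparing entries gives $\pi_x\circ\Phi=(\mathrm{ev}_x)_\reg$, where $\mathrm{ev}_x$ is evaluation at $x$. Since the $\pi_x$ separate points, $\Phi$ is a $^*$-isomorphism. It is isometric by Theorem \ref{main reduced} $iii)$, applied to $\bigoplus_x\mathrm{ev}_x$.
\end{pf}

\section{The Stone-von Neumann theorem}\label{svn}

Now let $X$ be the set $G$, acted on by right translation, with all fibers equal to $\mathbb{C}$. The coefficients are thus the functions on $G$ which lie in some $C_c(G/H)$ with $H\in\cl$. They carry the supremum norm and the action $\ab_g(d)(x)=d(xg)$, and $\B=C_c(G/\gm)\times^{alg}_\alpha G/\gm$. We write $M$ for the representation of $C_0(G/\gm)$ on $\ell^2(G/\gm)$ by multiplication.

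For $f\in\B$, let $\|f\|_u$ be the supremum of $\|\Phi(f)\|$ over the $^*$-representations $\Phi$ of $\B$ which are continuous on $C_c(G/\gm)$. The \emph{full crossed product} $C_0(G/\gm)\times_\alpha G/\gm$ is said to exist if this is a finite norm, and is then the corresponding completion.

In this setting Palma's notion of covariance reads as follows. Put
\begin{align*}
T_{p,q}:=1_p*p^{-1}q*1_q\in\B\,.
\end{align*}
Let $\pi$ be a nondegenerate $^*$-representation of $C_0(G/\gm)$ on $\Hs$. Let $\mu$ be a unital $^*$-homomorphism from $\h(G,\gm)$ to the adjointable, possibly unbounded, operators on $\mathscr{W}:=\operatorname{span}\pi(C_c(G/\gm))\Hs$. The pair $(\pi,\mu)$ is a \emph{covariant pre-$^*$-representation} if it respects the expansion of each product $\gm g\gm*1_q*\gm s\gm$ in terms of the elements $T_{p,t}$. The proof below shows that these elements form a basis of $\B$ and that the condition is
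\begin{align}\label{covariance}
\mu(\gm g\gm)\,\pi(1_q)\,\mu(\gm s\gm)=\sum_{\substack{p:\ p^{-1}q=\gm g\gm\\ t:\ q^{-1}t=\gm s\gm}}\pi(1_p)\,\mu(p^{-1}t)\,\pi(1_t)\,.
\end{align}
If moreover $\mu$ takes bounded values, the pair is a \emph{covariant $^*$-representation}. The \emph{integrated form} $\pi\times\mu$ sends $T_{p,q}$ to $\pi(1_p)\mu(p^{-1}q)\pi(1_q)$.

\begin{thm}\label{main svn}
For every Hecke pair $(G,\gm)$ the full crossed product exists and
\begin{align*}
C_0(G/\gm)\times_\alpha G/\gm\;=\;C_0(G/\gm)\times_{\alpha,r}G/\gm\;\cong\;\mathcal{K}(\ell^2(G/\gm))\,.
\end{align*}
The pair $(M,\rho)$ is a covariant $^*$-representation, and the isomorphism is $M\times\rho$.
\end{thm}

\begin{pf}
Let $\kappa(f)$ be the scalar matrix obtained by evaluating the entries of $\widehat f$ at the identity $e\in G$. In other words $\kappa=(\mathrm{ev}_e)_\reg$. It is a $^*$-representation of $\B^+$ which restricts to $M$ on $C_c(G/\gm)$ and to $\rho$ on $\h(G,\gm)$. Explicitly, for $f\in\B$,
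\begin{align}\label{key}
\kappa(f)(x\gm,xg\gm)=\Delta(g)^{\frac12}\,f(g\gm)(x)\,,\qquad x,g\in G\,.
\end{align}

This formula shows that $\kappa$ is injective on $\B$. It also shows that $\kappa(f)$ has finitely many nonzero entries. Indeed, only finitely many $g\gm$ contribute, each $f(g\gm)$ is supported on finitely many cosets $x\gm^g$, and the position $(x\gm,xg\gm)$ depends only on $g\gm$ and $x\gm^g$. Furthermore, by (\ref{rho}),
\begin{align}\label{units}
\kappa(T_{p,q})=M(1_p)\,\rho(p^{-1}q)\,M(1_q)=\Delta(p^{-1}q)^{\frac12}\,e_{p,q}\,.
\end{align}
So $\kappa$ is a $^*$-isomorphism of $\B$ onto the finitely supported matrices, and the $T_{p,q}$ form a basis of $\B$.

Every finitely supported matrix lies in a finite dimensional $C^*$-algebra of such matrices, on which all $^*$-representations are contractive. Hence $\|\Phi(f)\|\leq\|\kappa(f)\|$ for every $^*$-representation $\Phi$ of $\B$. But $\kappa$ itself occurs in both of the suprema which define the full and the reduced norm. Both norms are therefore equal to $\|\kappa(f)\|$, and $\kappa$ extends to an isomorphism of the common completion onto $\mathcal{K}(\ell^2(G/\gm))$.

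Lastly, with $p$ and $t$ ranging as in (\ref{covariance}), we have $\Delta(p^{-1}t)=\Delta(gs)$. So (\ref{rho}) and (\ref{units}) give
\begin{align*}
\rho(\gm g\gm)\,M(1_q)\,\rho(\gm s\gm)=\Delta(gs)^{\frac12}\sum_{p,t}e_{p,t}=\sum_{p,t}\kappa(T_{p,t})\,.
\end{align*}
By injectivity, $\gm g\gm*1_q*\gm s\gm=\sum_{p,t}T_{p,t}$, so that (\ref{covariance}) is indeed the covariance condition. The same display says that $(M,\rho)$ satisfies it, and $M\times\rho=\kappa$ by (\ref{units}).
\end{pf}

\begin{cor}\label{amplification}
A pair $(\pi,\mu)$ as above is a covariant pre-$^*$-representation exactly when it is unitarily equivalent to $(1\otimes M,1\otimes\rho)$ on $\Hs_0\otimes\ell^2(G/\gm)$ for some Hilbert space $\Hs_0$. In particular, $\mu$ then takes bounded values. Also, $\pi$ is equivalent to a multiple of $M$ if and only if it is part of a covariant $^*$-representation.
\end{cor}

\begin{pf}
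Multiples of $(M,\rho)$ satisfy (\ref{covariance}) by Theorem \ref{main svn}. Conversely, assume (\ref{covariance}) and define operators on $\mathscr{W}$ by
\begin{align*}
V_{p,q}:=\Delta(p^{-1}q)^{-\frac12}\,\pi(1_p)\,\mu(p^{-1}q)\,\pi(1_q)\,.
\end{align*}
Then $V_{p,p}=\pi(1_p)$, and $V_{p,q}^*=V_{q,p}$ because $(p^{-1}q)^*=\Delta(p^{-1}q)\,q^{-1}p$. Take $\gm g\gm=p^{-1}q$ and $\gm s\gm=q^{-1}t$ in (\ref{covariance}), and multiply by $\pi(1_p)$ on the left and $\pi(1_t)$ on the right. This gives $V_{p,q}V_{q,t}=V_{p,t}$, so the $V_{p,q}$ are matrix units.

Put $\Hs_0:=\pi(1_\gm)\Hs$. The map $U(\xi\otimes\delta_p):=V_{p,\gm}\,\xi$ preserves inner products and takes $\Hs_0\otimes C_c(G/\gm)$ onto $\mathscr{W}$. It extends to a unitary with $U^*V_{p,q}U=1\otimes e_{p,q}$, and hence $U^*\pi U=1\otimes M$. For $s=e$, relation (\ref{covariance}) becomes
\begin{align*}
\mu(\gm g\gm)\,\pi(1_q)=\Delta(g)^{\frac12}\sum_{p:\ p^{-1}q=\gm g\gm}V_{p,q}=U\big(1\otimes\rho(\gm g\gm)\big)U^*\,\pi(1_q)\,.
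\end{align*}
Since $q$ is arbitrary, $\mu=U(1\otimes\rho)U^*$ on $\mathscr{W}$. The remaining assertions follow at once.
\end{pf}

\begin{rem}
In \cite{cov} the modular function appears neither in the involution nor in $\rho$. The map $\phi\mapsto\Delta^{\frac12}\phi$ is a $^*$-isomorphism between the two versions of the Hecke algebra. It matches the two regular representations and multiplies both sides of (\ref{covariance}) by $\Delta(gs)^{\frac12}$. As (\ref{covariance}) is the relation which defines covariant pairs in \cite[Definition 1.1]{cov}, those pairs are exactly the covariant $^*$-representations considered here.
\end{rem}

\end{document}
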